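# Photon sphere and coexistence gap of charged Gauss-Bonnet AdS black holes: a monotonicity law that holds only in five dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Jiang, Zhang and Liu found numerically that the photon sphere radius reflects the small-large phase transition of charged Gauss-Bonnet AdS black holes. At reduced pressure $\tilde P=0.98$, they also found that its reduced jump grows with the coupling $\alpha$ and falls with the charge $Q$. We treat both observations analytically. In any Lovelock or quasi-topological theory, for solutions with $g_{tt}g_{rr}=-1$, the null energy condition forces every unstable photon sphere to expand with the horizon along an isobar. In five dimensions, we prove the monotonicity law for the jump at all $\alpha$, all $Q$ and all $0<\tilde P<1$. In every dimension $d\ge6$, we show that this law is false, using a closed formula for the critical amplitude. The jump also need not decrease with the dimension.

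## I. Introduction

When the cosmological constant is read as a pressure, charged AdS black holes undergo a small-large transition of Van der Waals type [1]. The transition persists in Gauss-Bonnet (GB) gravity [2], where six dimensions also allow a triple point [3]. Wei and Liu proposed that the photon sphere radius $r_p$ records such transitions, with its jump serving as an order parameter [4].

Han, Jiang, Zhang and Liu [5] tested this proposal numerically for charged GB-AdS black holes. They studied the reduced coexistence gap

$$\Delta\tilde r_p=(r_{pl}-r_{ps})/r_{pc},$$

where $s,l,c$ label the coexisting small and large holes and the critical hole. At $\tilde P=P/P_c=0.98$ in $d=5$, the gap increased with $\alpha$ and decreased with $Q$. From a bounded window of parameters they concluded that the same holds for $d=6,\dots,10$. They also reported that the gap decreases with $d$.

A general argument that $r_p$ increases with the horizon radius $r_h$ was proposed in Ref. [6]. You and Yang [7] pointed out that it was incomplete. They derived the isobaric correspondence from the first law, *assuming* that the mass derivative of the orbit equation never vanishes, and checked this for Reissner-Nordström-AdS. For GB black holes in $d=5$, analytic coexistence curves are known without charge [8] and at fixed potential [9]. The case of fixed charge was treated numerically in Refs. [5,10]. We know of no proof or disproof of the monotonicity law of Ref. [5].

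In this paper, we first derive the assumption of Ref. [7] from the null energy condition (Theorem 1). We then prove the law of Ref. [5] on the whole five-dimensional coexistence surface (Theorem 2). Finally, we disprove it in every higher dimension (Theorem 3).

Sec. II treats the photon sphere and Sec. III the thermodynamics. Sec. IV studies the gap, first for $d=5$ and then for $d\ge6$. Conclusions are given in Sec. V.

## II. Photon sphere

Put $n=d-3$ and consider

$$ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega_{d-2}^2,\qquad f=1-r^2\psi .$$

In Lovelock and quasi-topological gravity the field equations integrate to [11,12]

$$W(\psi)=m\,r^{-n-2}+s_0(r).\tag{1}$$

The function $W$ encodes the couplings, and $m$ is the mass parameter. The source $s_0$ describes the matter and the cosmological constant, and is independent of $m$. We take a branch with $W'>0$ on and outside the horizon.

Up to a positive constant, the energy density is $\varrho=r^{-n-1}(r^{n+2}s_0)'$. The radial pressure is $-\varrho$, and conservation gives $\varrho+p_\perp=-r\varrho'/(d-2)$. The null energy condition is therefore $\varrho'\le0$.

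Photon spheres are the stationary points $r=R$ of $V=f/r^2$. Define $u=-r\,\partial_r[W(\psi)]$. Then

$$V'=\frac{Z-2}{r^3},\qquad Z=\frac{r^2u}{W'},\qquad ru'=-(n+2)u-r\varrho'.$$

At a photon sphere $u=2W'/R^2>0$. There we set

$$\gamma=-\tfrac12R^4V'',\qquad \xi=\frac{uW''}{W'^2},\qquad \zeta=-\frac{R\varrho'}{u}\ge0 .$$

We call the sphere unstable if $\gamma>0$. In that case $\sqrt\gamma$ is the ratio of the Lyapunov exponent to the orbital frequency [13]. Differentiating $Z$ gives

$$R\,\partial_r\ln Z=-\gamma=-n+\xi+\zeta,\qquad \partial_m\ln Z=\frac{n+2-\xi}{2R^nW'}.\tag{2}$$

The second derivative $W''$ enters only through $\xi$, which can be eliminated: $n+2-\xi=2+\gamma+\zeta$. Also, Eq. (1) at the horizon gives $dm/dr_h=4\pi T\,r_h^nW'(r_h^{-2})$, with $T=f'(r_h)/4\pi$. The implicit function theorem applied to $Z=2$ now proves the following.

**Theorem 1.** *Let a black hole of the form (1) have $T>0$ and obey the null energy condition. At fixed $W$ and $s_0$, each unstable photon sphere satisfies*

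$$\frac{dR}{dr_h}=\frac{2\pi T\,r_h^n\,W'(r_h^{-2})}{R^{n-1}\,W'(\psi(R))}\left(1+\frac{2+\zeta}{\gamma}\right)>0 .$$

The charged GB-AdS black hole [2,5] has

$$W=\psi+\alpha\psi^2,\qquad s_0=-p-\frac{q^2}{r^{2n+2}},\qquad p=\frac{16\pi P}{(d-1)(d-2)},\qquad q^2=\frac{32\pi Q^2}{(d-2)(d-3)} .$$

We assume $\alpha\ge0$, $q\ge0$, $p>0$ and $\beta\equiv1-4\alpha p>0$. The last condition ensures a nondegenerate AdS vacuum.

Write $B=W'=1+2\alpha\psi$ and $\hat B=r^2u/2$, so that $V'>0$ exactly when $\hat B>B$. Eq. (1) gives

$$2\hat B=\frac{(n+2)m}{r^n}-\frac{2(n+1)q^2}{r^{2n}},\qquad B^2=\beta+\frac{4\alpha\,(2\hat B+nq^2r^{-2n})}{(n+2)r^2}.\tag{3}$$

Solving the quadratic condition for $\hat B$ shows that $V'$ is a positive multiple of $m-\mathcal M(r)$, where

$$\frac{n+2}{2}\mathcal M=\frac{(n+1)q^2}{r^n}+\frac{4\alpha r^{n-2}}{n+2}+\sqrt{\beta r^{2n}+\frac{16\alpha^2r^{2n-4}}{(n+2)^2}+\frac{4n\alpha q^2}{(n+2)r^2}} .\tag{4}$$

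For $p=0$ this function appears in Ma and Lü [14].

Each term of Eq. (4) is log-convex in $\ln r$, so $\mathcal M$ is convex in $\ln r$. Moreover $\mathcal M(r_h)<m$ when $T>0$, and $\mathcal M\to\infty$ at large $r$. Hence there is exactly one exterior photon sphere $r_p=R$. It has $\mathcal M'(R)>0$, so it is unstable.

By Theorem 1, every isobar $T(r_p)$ is then a smooth increasing reparametrization of $T(r_h)$. The two curves have the same turning points, with the same orders. Every first-order transition, including those at the triple point, produces a jump in $r_p$.

We shall also need $F\equiv n\,\partial\ln R/\partial\ln m$. Put

$$\sigma=\frac{2(n+1)q^2}{(n+2)mR^n},\qquad\text{so that}\qquad B=\frac{(n+2)(1-\sigma)m}{2R^n},\quad \xi=\frac{4\alpha}{BR^2},\quad \zeta=\frac{n\sigma}{1-\sigma}.\tag{5}$$

Eqs. (2) and (3) give

$$F=\frac{1-\xi/(n+2)}{1-2\sigma-(1-\sigma)\xi/n},\qquad B^2\Big(1-\frac{2\xi}{n+2}\Big)\ge\beta .\tag{6}$$

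The denominator of $F$ equals $(1-\sigma)\gamma/n>0$. Since $\xi<(n+2)/2\le 2n$, we have $F\ge1$.

## III. Thermodynamics at fixed charge

In terms of the horizon radius $r$, the mass and the rescaled temperature $t=4\pi T$ are

$$m=pr^{n+2}+r^n+\alpha r^{n-2}+q^2r^{-n},\qquad t=\frac{m'(r)}{r^n+2\alpha r^{n-2}} .$$

Equivalently,

$$\Phi\equiv(n+2)pr^2-t\Big(r+\frac{2\alpha}r\Big)+n+\frac{(n-2)\alpha}{r^2}-\frac{nq^2}{r^{2n}}=0 .$$

Since $\partial_p\partial_rt>0$, an isobar rises exactly where $p$ exceeds a spinodal function $p_{\rm sp}(r)$. Critical points are the stationary points of $p_{\rm sp}$. For $q>0$ this function tends to $-\infty$ as $r\to0$ and to $0^+$ as $r\to\infty$, so it attains a positive maximum. If there are several critical points, we use the one at this maximum. Its isobar is monotonic, so it is globally stable among the black holes of that charge.

Choose units with critical radius $r_c=1$, and let $a=\alpha/r_c^2$. The conditions $\Phi=\Phi'=\Phi''=0$ are linear in $t,p,q^2$ and give

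$$t_c=\frac{4n^2+8\kappa a}{E},\quad p_c=\frac{\mathcal A}{(n+1)(n+2)E},\quad q^2=\frac{n-12a+12(n-2)a^2}{n(n+1)E},\quad \Phi'''=\frac{4\mathcal B}{E}.\tag{7}$$

Here $\kappa=(n-1)(n-2)$, $E=2n+1+6(2n-1)a$, and

$$\begin{aligned}\mathcal A&=n^2(2n+1)+(2n^3-13n^2+3n+6)a+2\kappa(2n-1)a^2,\\ \mathcal B&=n^2(2n+1)-6(4n^2-n-2)a+12\kappa(2n-1)a^2 .\end{aligned}$$

The scale-invariant ratio $q^2/\alpha^n$ obeys

$$\frac{d}{da}\frac{q^2}{\alpha^n}=-\frac{(1+6a)\mathcal B}{n(n+1)a^{n+1}E^2}.\tag{8}$$

For $n\ge4$ the discriminant of $\mathcal B$ is negative. The critical point is then unique, as shown by Xia and Xu [15].

In $d=5$ we write $a=(1-c)/6$ with $0\le c\le1$. Then

$$\alpha=\frac{1-c}6,\qquad q^2=\frac{c}{24-9c},\qquad p_c=\frac{4+c}{24-9c}.\tag{9}$$

The ratio $\alpha/q$ increases from $0$ to $\infty$ as $c$ decreases from $1$ to $0$. For $p\le p_c$ we have $\beta\ge8/9$.

With $y=r^2$, the slope $\partial_rt$ has the sign of

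$$2py^4+(12\alpha p-1)y^3+2\alpha y^2+5q^2y+6\alpha q^2 .$$

By Descartes' rule, each isobar with $p<p_c$ has a single loop, and hence a single coexisting pair $r_s<r_l$. These radii are nondegenerate minima, of equal height $G_*$, of

$$G(r)=m(r)-t\,(r^3/3+2\alpha r).$$

They depend smoothly on $(p,\alpha,q^2)$, including at $\alpha=0$ or $q=0$.

Define $\Pi=r_sr_l$ and

$$w=\frac{(r_s+r_l)^2}{\Pi}>4,\qquad v=1-\frac{6\alpha}\Pi,\qquad h=\frac{q^2}{p\Pi^3}.$$

The sextic $r^2(G-G_*)$ has two double roots and no linear term. Therefore

$$r^2(G-G_*)=p\,(r-r_s)^2(r-r_l)^2\left[r^2+2h(r_s+r_l)r+h\Pi\right].$$

Comparing the coefficients of $r^5$, $r^3$ and $r^4$ gives

$$t=6p(1-h)(r_s+r_l),\qquad hw=v(1-h),\qquad \frac1{p\Pi}=w(1-4h)+2+h .\tag{10}$$

Thus $0\le v\le1$, and the coexistence surface has the rational form

$$h=\frac v{w+v},\qquad p\Pi=\frac{w+v}D,\qquad \frac{q^2}{\Pi^2}=\frac vD,\qquad D=w^2+2w-3v(w-1).\tag{11}$$

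## IV. Coexistence gap of the photon sphere

### A. $d=5$ dimensional black holes

**Theorem 2.** *In $d=5$, for every fixed $\tilde P\in(0,1)$, the gap $\Delta\tilde r_p$ is a strictly increasing function of $\alpha/Q\in[0,\infty]$. In particular, its optimal lower and upper bounds are its Reissner-Nordström-AdS and neutral GB-AdS values.*

We use the units of Eq. (9). By continuity it suffices to take $0<c<1$. Let $\delta=-\partial_c$ at fixed $\tilde P$. Then

$$\delta\alpha=\frac16,\qquad \delta q^2=-j,\qquad \delta p=-gp,\qquad j=\frac8{3(8-3c)^2},\qquad g=\frac{20}{(4+c)(8-3c)}\ge\frac58 .$$

Steps 1–4 show that $\delta(r_{pl}-r_{ps})>0$. Step 5 shows that $\delta r_{pc}<0$.

**Step 1. Bounds along the coexistence curve.** Let $h_c=c/(4+c)$. We claim

$$\Pi\ge1,\qquad h\Pi\ge h_c .\tag{12}$$

Put $X=\Pi v/c=1+(\Pi-1)/c$. Eqs. (9) and (11) give $D=(24-9c)X\Pi$. If $\Pi<1$, then $v<c$ and $D<24-9c$. This contradicts $D\ge24-9v$. Hence $\Pi\ge1$, $X\ge1$ and $v\ge c$.

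The second claim is equivalent to $w\le w_*\equiv4X+v(\Pi-1)$. At fixed $v$, the function $D(w)$ is convex and increasing for $w\ge4$, and $D'(4X)\ge7X$. Therefore

$$\frac{D(w_*)}X\ge16X+8-\frac{3c(4X-1)}\Pi+7c^2(X-1).$$

Using $(4X-1)/\Pi\le3+(4-3c)(X-1)$, we obtain

$$\frac{D(w_*)-D(w)}X\ge(16-36c+25c^2)(X-1)\ge0 .$$

This proves Eq. (12).

**Step 2. Variation of the horizons.** Let $\Sigma=y_s+y_l=\Pi(w-2)$. The last two relations in Eq. (10) are equivalent to

$$(\Pi-6\alpha)(1-h)=h(\Sigma+2\Pi),\qquad \Sigma=\frac1p-24\alpha-h(5\Pi-24\alpha).\tag{13}$$

Put $\nu=-\delta\ln\Pi$ and $b=4/[c(4+c)]$, so that $\delta\ln h=3\nu-b$. Also put

$$\Theta=1+3v-3h\ge1,\qquad C=b(\Pi-1)+h-h_c .$$

We have $C\ge0$ by Eq. (12), because $b>h_c$. Varying Eq. (13) gives

$$\Theta\Pi\nu=C-h\,\delta\Sigma,\tag{14}$$

$$\Big[1-\frac{h^2(12v-2)}\Theta\Big]\delta\Sigma=\frac gp-4(1-h)+bh(5\Pi-24\alpha)-\frac{h(12v-2)}\Theta C\equiv I .\tag{15}$$

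The expression $I$ vanishes at the critical point. Subtract its value there, and use $12v-2\le3\Theta$, which follows from $v\le1$ and $h\le1/5$. Together with Eq. (12), this gives

$$\begin{aligned}I&\ge g\Big(\frac1p-\frac1{p_c}\Big)+(4-3h)(h-h_c)+b\big[h(2\Pi+4c-1)-h_c(1+4c)\big]\\&\ge g\Big(\frac1p-\frac1{p_c}\Big)-\frac{4(c^2+8c-1)}{(4+c)^2}\Big(1-\frac1\Pi\Big).\end{aligned}$$

The last coefficient is at most $2g$, since $(c^2+8c-1)(8-3c)\le8c(8-3c)\le40$. Eqs. (12) and (13) also give $1/p-1/p_c\ge\Sigma-2$. Thus $I\ge g(\Sigma-2\Pi)$.

The bracket in Eq. (15) is positive. It exceeds $1$ only if $v<1/6$. In that case $h<1/25$, and the bracket is below $1+2/625$. Finally, $\Theta/h=w/v+3v+3w-2\ge4w+1$. Hence

$$\delta\Sigma\ge0.99\,g\,(r_l-r_s)^2,\qquad \Pi\nu\ge-\frac{\delta\Sigma}{4w+1}.\tag{16}$$

The individual horizons vary according to

$$\delta\ln y_l=\frac{\delta\Sigma+2\nu y_s}{y_l-y_s},\qquad -\delta\ln y_s=\frac{\delta\Sigma+2\nu y_l}{y_l-y_s}.\tag{17}$$

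**Step 3. Variation of the masses.** Let $L=y\,\partial_ym=2py^2+y-q^2/y$. This is positive and increasing for $y\ge y_s$. For either phase,

$$\delta m=\mu+\frac16-\frac jy,\qquad \mu\equiv L\,\delta\ln y-gpy^2 .$$

We claim

$$\mu_l\ge\mu_s,\qquad \mu_s+\frac1{12}-\frac j{4y_s}\le0 .\tag{18}$$

For the first claim, note that $y_sL_l+y_lL_s\le\Sigma(L_s+L_l)/2$. Since $h\le1/(w+1)$, Eq. (10) also gives

$$\frac{L_s+L_l}{p\Sigma\Pi}=3w-2-\frac4{w-2}-4wh\ge3(w-2)-\frac{12}{(w-2)(w+1)} .$$

Eqs. (16) and (17) then imply

$$\frac{L_l\,\delta\ln y_l-L_s\,\delta\ln y_s}{gp\,(y_l^2-y_s^2)}\ge\frac{0.99\,[\,9(w+1)(w-2)-36/(w-2)\,]}{w(4w+1)} .$$

At $w=4$ the numerator on the right is $71.28$ and the denominator is $68$. For $w\ge4$ the numerator has the larger derivative. The ratio therefore exceeds $1$, which proves $\mu_l\ge\mu_s$.

For the second claim, write $y=y_s$ and $s=r_s/r_l$. Then $w=(1+s)^2/s$ and $y=\Pi s\ge s$. Eqs. (16) and (17) give

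$$-\delta\ln y\ge0.99\,g\,(1-s)\,\frac{4s^2+9s+2}{(1+s)(4s^2+9s+4)}\ge\frac5{12}\,g\,(1-s).$$

Here the fraction is at least $3/7$, because $2+24s\ge11s^2+12s^3$. From Eq. (10),

$$py\ge\frac{s}{w+2}=\frac{s^2}{1+4s+s^2}\ge\frac{3s-1}{12}.$$

Set $k=\min\{3/10,\ 5(1-s)/12\}$. Then

$$-\mu_s+\frac j{4y}\ge gy\,(k+py)+\frac{j/4-gkq^2}{y},\qquad \frac j4-gkq^2\ge\frac{4(2-c)}{3(4+c)(8-3c)^2}\ge\frac1{96}.$$

The last inequality reduces to $12c^2\ge9c^3$. Consequently

$$96\Big(-\mu_s+\frac j{4y}\Big)\ge y\,\min\{18,\ 10(2-s)\}+\frac1y .$$

The right side is at least $8$ in each of the following ranges:

- For $y\le2/5$ it is at least $16y+1/y\ge8$.
- For $2/5\le y\le3/5$ it is at least $10y(2-y)+1/y\ge32/5+5/3$.
- For $3/5\le y\le1$ it is at least $10y(2-y)\ge42/5$.
- For $y\ge1$ it is at least $10$.

This proves Eq. (18).

**Step 4. Variation of the photon spheres.** With $Y=R^2$, Eq. (4) becomes

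$$2m=\alpha+3\tau+J,\qquad \tau=\frac{q^2}Y,\qquad J=\sqrt{\beta Y^2+\alpha^2+2\alpha\tau}.\tag{19}$$

Put $\theta=\alpha/J$ and $\omega=Y\partial_Y\mathcal M>0$. Differentiation gives

$$\omega=(1+\theta)(m-\alpha-3\tau),\qquad \frac{\beta Y^2}J=2\omega+(3+\theta)\tau,\qquad 0<\frac{d\ln J}{d\ln Y}\le1 .$$

Define $e=2\,\delta(\alpha p)/\beta$ and $\epsilon=eq^2/j$, where

$$\delta(\alpha p)=p\Big(\frac16-g\alpha\Big)=\tilde P\,\frac{12+16c-3c^2}{18(8-3c)^2}>0 .$$

Varying Eq. (19) yields, for either phase,

$$\omega\,(\delta\ln Y-e)=\mathcal N\equiv\mu+\frac1{12}\Big(1-\frac{\alpha+\tau}J\Big)-jU,\qquad U=\frac1y-\frac{(1+\epsilon)(3+\theta)}{2Y}.\tag{20}$$

We now estimate $U$ as a function of $y\in[y_s,y_l]$ at fixed $(\alpha,q,p)$.

First we bound $\epsilon$. We have $(q/j)^2=3c(8-3c)^3/64\le27/4<9\beta^2$ and $e\le p/(3\beta)$, so $\epsilon\le pq$. Also $q<y_s$, because $q^2/y_s^2=v/(Ds^2)$ and $D>(w-1)^2>s^{-2}$. Hence

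$$\epsilon\le\min\{py,\ 1/3\}.$$

Next we bound $Y$. Evaluated at $Y=2y$, the square root in Eq. (19) is at most $2y+\alpha+q^2/(2y)$. Thus $\mathcal M<m$ there, and the photon sphere has $Y>2y$. With $y_*=y(1+py)$, it follows that $J-\alpha=2(m-\alpha)-3\tau\ge2y_*+\tau$. Therefore

$$Y^2\ge(J-\alpha)^2+2\alpha(J-\alpha-\tau)\ge4y_*(y_*+\alpha),\qquad 1+\theta\le\frac{2(y_*+\alpha)}{2y_*+\alpha}\le\sqrt{1+\frac\alpha{y_*}} .$$

Together these give

$$Y\ge2y(1+py)(1+\theta),\qquad\text{and so}\qquad U\ge\frac1{4y}.\tag{21}$$

Finally, let $\eta=d\ln Y/d\ln y=L/\omega$. Since $Y>2y$, we have $m-\alpha-3\tau\ge(L+y)/2$. Thus $(1+\theta)\eta\le2L/(L+y)\le1+py$, and

$$y\frac{dU}{dy}\le-\frac1y+\frac{(1+\epsilon)(3+2\theta)\eta}{2Y}\le-\frac1y+\frac{2(1+py)}Y\le0 .$$

The quantity $(\alpha+\tau)/J$ also decreases with $y$. Eqs. (18), (20) and (21) therefore give

$$\mathcal N_l\ge\mathcal N_s,\qquad \mathcal N_s\le0 .$$

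The function $J$ is the Euclidean norm of nonnegative convex functions of $Y$, so $\mathcal M$ is convex in $Y$. Hence $R/\omega=1/(R\,\partial_Y\mathcal M)$ decreases with $Y$. We conclude that

$$2\,\delta(R_l-R_s)-e(R_l-R_s)=\frac{R_l}{\omega_l}\mathcal N_l-\frac{R_s}{\omega_s}\mathcal N_s\ge\Big(\frac{R_l}{\omega_l}-\frac{R_s}{\omega_s}\Big)\mathcal N_s\ge0 .$$

Since $e>0$, this proves $\delta(r_{pl}-r_{ps})>0$.

**Step 5. Variation of the critical photon sphere.** At the critical point $y=1$ and $\mu=-gp_c$. Using $J\le2m-\alpha$,

$$J+12\alpha p_c\le2+\frac{40-15c-c^2}{48-18c}<3 .$$

Thus $Y^2/J\le J/\beta<3$. Varying Eq. (19) and using Eq. (21) gives

$$\omega\,\delta\ln Y\le-gp_c+\frac1{12}-\frac j4+\delta(\alpha p_c)\frac{Y^2}J<\frac{3c^2-16c}{12(8-3c)^2}<0 .$$

So $\delta r_{pc}<0$, and Theorem 2 follows. ∎

### B. $d\ge6$ dimensional black holes

We first find the gap near the critical point, in any dimension, when $\mathcal B>0$. With $x=\ln r$ and $\varepsilon=1-\tilde P$, the isobar is

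$$t=t_0(\varepsilon)-\varepsilon t_1x+\frac{t_3}6x^3+O(\varepsilon x^2,x^4),\qquad t_1=\frac{(n+2)p_c(1+6a)}{(1+2a)^2},\qquad t_3=\frac{4\mathcal B}{E(1+2a)} .$$

The equal area law gives $x=\pm\sqrt{6\varepsilon t_1/t_3}+O(\varepsilon)$. Multiplying by $d\ln R/d\ln r_h$, we obtain

$$\Delta\tilde r_p=\Gamma\sqrt{1-\tilde P}+O(1-\tilde P),\qquad \Gamma=\sqrt{\frac{6H}{n+1}}\;KF .\tag{22}$$

Here $F$ is given by Eq. (6), $m=1+a+p_c+q^2$, and

$$H=\frac{(1+6a)\mathcal A}{(1+2a)\mathcal B},\qquad K=\frac{t_c(1+2a)}{nm}=1+\frac{2(p_c-a-nq^2)}{nm}.$$

In $d=5$, the endpoints $a=0$ and $a=1/6$ together with Theorem 2 give the sharp bounds

$$\frac8{\sqrt{22}}\le\Gamma\le\frac{15\sqrt6}{14}.\tag{23}$$

**Theorem 3.** *For every $d\ge6$ and $Q>0$ there are couplings $\alpha_1<\alpha_2$ with the following properties. Both have a stable critical point with $4\alpha p_c<1$, and*

$$\Delta\tilde r_p(\alpha_1)>\Delta\tilde r_p(\alpha_2)$$

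*for all $\tilde P$ sufficiently close to $1$. By scaling, the gap also fails to decrease with $Q$ at fixed $\alpha$.*

By Eq. (8), $\alpha$ increases with $a$ at fixed $Q$ on any interval where $\mathcal B>0$. Since $F\ge1$, it suffices to find admissible $a_1<a_2$ in such an interval with

$$\sqrt H\,K\,\big|_{a_1}>\sqrt H\,KF\,\big|_{a_2}.\tag{24}$$

**The case $d\ge9$.** Here $n\ge6$, and we take $a_1=1/4$ and $a_2=1/2$. Then

$$H(a_1)=\frac{5(22n^3-25n^2+13n+10)}{6(14n^3-41n^2+27n+6)},\qquad H(a_2)=\frac{4n^3-9n^2+5n+2}{4n(n-1)(n-3)} .$$

The inequality $H(a_1)>\frac65H(a_2)$ is equivalent to

$$n^4(46n^2-215n-448)+(639n^3-16n^2-6n-108)>0 .$$

The left side is $31032$ at $n=6$, and both brackets are positive for $n\ge7$.

At $a_1$ we have $4\alpha p_c=p_c<11/20$. We also have $K>1$, because

$$p_c-a-nq^2=\frac{3n^3-17n^2+n+21}{(n+1)(n+2)(10n-1)}>0 .$$

At $a_2$, Eq. (7) gives

$$\beta=\frac{20n^2-4}{(n+1)(n+2)(4n-1)}\ge\frac5{n+3},\qquad q^2=\frac{2(n-3)}{n(n+1)(4n-1)}<\frac1{84},\qquad \frac32<m<2 .$$

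It follows that

$$K\le1-\frac\beta{2n}-q^2\le\Big(1-\frac5{2n(n+3)}\Big)(1-q^2).$$

Since $R>1$, we have $\xi B<2$. Eq. (6) then gives $\beta\xi^2\le4[1-2\xi/(n+2)]$. This forces $\xi<n/3$, because $5n^2(n+2)>12(n+3)(n+6)$ for $n\ge6$.

Next, $f(R)>0$ gives $B<1+2\alpha/R^2<2$, and clearly $\sigma<1/3$. Eq. (5) then yields $R^n>2$, and so $\sigma<2q^2/3$. By Eq. (6),

$$F\le\frac{n+3}{(n+2)(1-2q^2)},\qquad KF\le\Big(1+\frac{2n-5}{2n(n+2)}\Big)\frac{83}{82}\le\frac{103}{96}\cdot\frac{83}{82}<\sqrt{\frac65}.$$

This proves Eq. (24).

**The cases $d=6,7,8$.** Here we substitute rational values of $a$ into Eq. (7). At $a_2$ we bracket the photon sphere by checking $\mathcal M(R_-)<m<\mathcal M(R_+)$ in Eq. (4). The entries of $\beta$, $\mathcal M$ and $m$ below are rounded.

| $d$ | $a_1,\ a_2$ | $\beta(a_1),\ \beta(a_2)$ | $R_-,\ R_+$ | $\mathcal M(R_-),\ m,\ \mathcal M(R_+)$ |
|---|---|---|---|---|
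| 6 | 3/2, 3 | 0.79, 0.39 | 1.8, 1.9 | 4.01, 4.12, 4.34 |
| 7 | 1/4, 1 | 0.77, 0.57 | 1.5, 1.6 | 1.87, 2.12, 2.31 |
| 8 | 1/4, 1 | 0.73, 0.36 | 1.5, 1.6 | 1.97, 2.17, 2.59 |

Eqs. (5) and (6) give

$$F\le\frac{1-\bar\xi/(n+2)}{1-2\bar\sigma-\bar\xi/n},\qquad \bar\xi=\frac{8a_2R_+^{n-2}}{(n+2)m},\qquad \bar\sigma=\frac{2(n+1)q^2}{(n+2)mR_-^n}.$$

The resulting bounds establish Eq. (24):

| $d$ | $\sqrt HK$ at $a_1$ | $\sqrt HK$ at $a_2$ | $F$ at $a_2$ | $\sqrt HKF$ at $a_2$ |
|---|---|---|---|---|
| 6 | $>0.77$ | $<0.333$ | $<2.21$ | $<0.74$ |
| 7 | $>1.56$ | $<0.882$ | $<1.24$ | $<1.10$ |
| 8 | $>1.44$ | $<0.835$ | $<1.23$ | $<1.03$ |

For $d\ge7$ the critical point is unique. For $d=6$ we must check that the chosen points have the highest critical pressure. In this dimension

$$\mathcal B=3(2a-1)(20a-21),\qquad \frac{q^2}{\alpha^3}=\frac{(2a-1)^2}{4a^3(7+30a)},\qquad 4\alpha p_c=\frac15+\frac{(2a-1)^2(5a-7)}{5(7+30a)} .$$

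The ratio $q^2/\alpha^3$ is strictly decreasing for $a>21/20$. Any other critical point with the same $(\alpha,q)$ therefore has $a<21/20$, and so $4\alpha p_c\le1/5$. Both chosen points have $a>7/5$, and so $4\alpha p_c>1/5$. This completes the proof. ∎

The gap need not decrease with dimension either. Take $d=6$ and $a=2/5$. Then $q^2/\alpha^3=5/608$, which exceeds the local maximum at $a=21/20$, so the critical point is unique. It has $4\alpha p_c<1/5$, $H>11$ and $K>0.87$, and hence $\Gamma>3.5$. By Eq. (23), near the critical point this gap is larger than every five-dimensional gap at the same $\tilde P$.

## V. Discussions and conclusions

For solutions of the form (1), the null energy condition makes each unstable photon sphere expand with the horizon along an isobar. The nondegeneracy assumption of Ref. [7] is therefore automatic for photon spheres in this class, at every Lovelock order. For charged GB-AdS black holes the photon sphere is also unique, so it reproduces the whole isobaric phase structure.

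The size of the jump is more sensitive to the dimension. As a statement about all admissible couplings and subcritical pressures, the law that $\Delta\tilde r_p$ increases with $\alpha$ and decreases with $Q$ holds if and only if $d=5$. The higher-dimensional trends of Ref. [5] were drawn from a limited parameter range and do not extend to the full physical range.

Two questions are left open. Ref. [5] also observed that $r_{ps}/r_{pc}$ and $r_{pl}/r_{pc}$ are separately monotonic in $d=5$, whereas Theorem 2 concerns their difference. For $d\ge6$, we have not located the boundary of the region where the law survives. Near the critical point, Eq. (22) reduces this to an algebraic problem in the single variable $a$.
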